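# A short proof of the low-frequency limit for Maxwell's equations in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that radiating solutions of the generalized Maxwell equations in a nonsmooth exterior domain converge to the static solution as the frequency tends to zero. We give a short, self-contained proof, which includes the existence and uniqueness of both kinds of solution. It uses no Hankel functions, no regularity theory for variable coefficients, and no prior time-harmonic or static solution theory. It also gives a stronger theorem, valid in every dimension $N\ge3$ for bounded measurable coefficients that approach the identity at any rate $|x|^{-\tau}$ with $\tau>1$.

## 1. The theorem

### Notation

Let $N\ge3$ and $1\le q\le N$, and let $\Omega\subset\mathbb R^N$ be a domain with compact complement. Put
$$r=|x|,\qquad \hat x=x/r,\qquad \rho=1+r,\qquad \mathbb C_+=\{\operatorname{Im}\omega\ge0\}.$$
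Differential forms are complex and may have mixed degree. The space $L^2_t$ has the norm $\|u\|_t=\|\rho^tu\|_{L^2}$. The $L^2$ pairing $(\cdot,\cdot)$ is linear in its first argument.

Let $\iota_j$ be contraction with the $j$-th coordinate vector. The operators
$$d=\sum_j dx^j\wedge\partial_j,\qquad \delta=\sum_j\iota_j\partial_j$$
are called rot and div in [P1]. Let $\mathring{\mathbf R}_t$ be the closure of the test forms in $\Omega$ in the norm $\|e\|_t+\|de\|_t$, and let $\mathbf D_t=\{h\in L^2_t:\delta h\in L^2_t\}$. We use three immediate consequences of these definitions:

- The operators $d$ on $\mathring{\mathbf R}_0$ and $-\delta$ on $\mathbf D_0$ are mutually adjoint.
- We have $d\mathring{\mathbf R}_t\subset\mathring{\mathbf R}_t$ and $\delta\mathbf D_t\subset\mathbf D_t$.
- Both spaces are stable under cutoffs. Hence $e\in\mathring{\mathbf R}_t$ and $e,de\in L^2_{t'}$ imply $e\in\mathring{\mathbf R}_{t'}$.

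A *Dirichlet form* is an element of $\mathring{\mathbf R}_0\cap\mathbf D_0$ annihilated by $d$ and $\delta$.

### Hypotheses

**(H1)** The coefficients $\varepsilon(x)$ and $\mu(x)$ act on $q$-forms and $(q+1)$-forms, respectively. They are measurable, Hermitian and uniformly positive definite, and
$$|\varepsilon-1|+|\mu-1|\le C\rho^{-\tau}\quad\text{for some }\tau>1.$$

**(H2)** The embedding $\mathring{\mathbf R}_0\cap\mathbf D_0\to L^2(\Omega\cap\{r<R\})$ is compact for every $R$.

**(H3)** There are finitely many $q$-forms $\mathring b_\ell\in\mathring{\mathbf R}_0$ and $(q+1)$-forms $b_k\in\mathbf D_0$, with bounded supports, such that $d\mathring b_\ell=0$ and $\delta b_k=0$. No nonzero Dirichlet $q$-form is orthogonal to all $\mathring b_\ell$, and no nonzero Dirichlet $(q+1)$-form is orthogonal to all $b_k$.

Conditions (H2) and (H3) are contained in the *static Maxwell property* assumed in [P1]; see [P3, §2] for its definition. They hold, for example, for Lipschitz domains.

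### The equations

We write a pair consisting of a $q$-form $E$ and a $(q+1)$-form $H$ as $u=E+H$. Put
$$Mu=\delta H+dE,\qquad \Lambda u=\varepsilon E+\mu H.$$
Maxwell's equations are
$$(M+i\omega\Lambda)u=F+G,\tag{1}$$
where $F$ has degree $q$ and $G$ has degree $q+1$.

The matrices $\gamma_j=dx^j\wedge{}+\iota_j$ are Hermitian, anticommute, and satisfy $\gamma_j^2=1$. Put $\sigma=\sum_j\hat x_j\gamma_j$. We call a form $u$, on $\Omega$ or on $\mathbb R^N$, *outgoing* if
$$u\in L^2_t\ \text{ for all }t<-\tfrac12,\qquad (1+\sigma)u\in L^2_{t'}\ \text{ for some }t'>-\tfrac12 .$$
In particular, every $L^2$ form is outgoing. A *radiating solution* is an outgoing solution of (1) with $E\in\mathring{\mathbf R}_t$ and $H\in\mathbf D_t$ for all $t<-1/2$.

For real $\omega$ this is Definition 3.2 of [P1]. Indeed,
$$(1+\sigma)u=\iota_{\hat x}E+(E+\iota_{\hat x}H)+(dr\wedge E+H)+dr\wedge H .$$
The two middle terms are the Silver–Müller expressions used there. The outer terms are obtained from them by applying $\iota_{\hat x}$ and $dr\wedge$.

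Finally, define
$$P_\omega u=(M+i\omega\Lambda)u+\delta(\varepsilon E)+d(\mu H),\qquad Bu=\big((\varepsilon E,\mathring b_\ell)_\ell,\ (\mu H,b_k)_k\big),$$
$$X_t=\{E+H:\ E,\mu H\in\mathring{\mathbf R}_t,\ \ \varepsilon E,H\in\mathbf D_t\}.$$
The four terms of $P_0u$ have different degrees. Thus $\|u\|_{X_t}^2=\|u\|_t^2+\|P_0u\|_t^2$ defines the natural Hilbert norm of $X_t$.

**Theorem.** *Assume (H1)–(H3). There is $\hat\omega>0$ such that the following holds for all $s>1/2$ and $t<-1/2$.*

**(a)** *Let $\omega\in\mathbb C_+$ with $0<|\omega|\le\hat\omega$, and let $F\in\mathbf D_s$ and $G\in\mathring{\mathbf R}_s$. Then (1) has exactly one radiating solution $\mathcal L_\omega(F,G)$. It lies in $L^2$ if $\operatorname{Im}\omega>0$. With $C$ independent of $\omega,F,G$,*
$$\|\mathcal L_\omega(F,G)\|_{X_t}\le C\|F+G\|_s+\frac C{|\omega|}\Big(\|\delta F+dG\|_s+\sum_\ell|(F,\mathring b_\ell)|+\sum_k|(G,b_k)|\Big).$$

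**(b)** *Let $\omega_n,F_n,G_n$ be as in (a), with $\omega_n\to0$. Suppose that, in $L^2_s$,*
$$F_n\to F,\qquad G_n\to G,\qquad \frac{\delta F_n}{i\omega_n}\to f,\qquad \frac{dG_n}{i\omega_n}\to g,$$
*and that*
$$\frac{(F_n,\mathring b_\ell)}{i\omega_n}\to\zeta_\ell,\qquad \frac{(G_n,b_k)}{i\omega_n}\to\xi_k.$$
*Then the static problem*
$$\delta(\varepsilon E)=f,\quad \delta H=F,\quad dE=G,\quad d(\mu H)=g,\quad Bu=(\zeta,\xi)$$
*has exactly one solution $u\in\bigcup_{t'>-N/2}X_{t'}$, and $\mathcal L_{\omega_n}(F_n,G_n)\to u$ in $X_t$.*

## 2. Earlier results and what is new

Picard [Pi] established the low-frequency limit for the classical Maxwell equations. The general result is Pauly's main theorem [P1, Theorem 5.3], with its preparatory Lemma 5.2. It is the special case of our theorem shown in the middle column below.

| | [P1] | Here |
|---|---|---|
| Dimension | odd $N\ge3$ | every $N\ge3$ |
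| Coefficients near infinity | $C^1$, with decaying derivatives | measurable |
| Decay rate | $\tau>(N+1)/2$ | $\tau>1$ |
| Weight of the data | $1/2<s<N/2$ | $s>1/2$ |
| Convergence in $X_t$ | $t<s-(N+1)/2$ | $t<-1/2$ |

Pauly remarks, without proof, that similar results hold in even dimensions.

His proof rests on four bodies of work:

1. a Fredholm alternative at real frequencies, which requires polynomial decay of eigenfunctions and follows [PWW];
2. a weighted static solution theory [P2];
3. a representation of whole-space solutions by Hankel functions, with weighted convolution estimates;
4. weighted $H^1$ regularity for systems with variable coefficients.

Osterbrink and Pauly [OP] follow the same route for mixed boundary conditions in dimension three. The complete expansions in [P4] build on [P1] and keep its restrictions on the dimension and the coefficients. I know of no simpler proof in the generality of [P1].

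**What is new** is a proof that needs none of these four theories, together with the stronger statement. Three integrations by parts give a whole-space estimate that controls the radiation condition uniformly down to frequency zero. One Fourier multiplier transfers it to rough coefficients. A single compactness argument then gives existence, the uniform bound and convergence. Only uniqueness has to be checked for the static problem.

**Sources of the ideas.** Completing Maxwell's equations to a Dirac-type system goes back to Picard [Pi]. Step 1 of Lemma 1 is a radiation estimate of Ikebe–Saitō type [IS]; compare the uniform estimate in [JS, Theorem 4.1] and the $r^p$ method [DR]. Uniform bounds for the free massless Dirac resolvent are also known; see [EGG]. Lemma 2 is a simpler relative of the decomposition lemma in [PWW]. The convolution bound in Lemma 3 is of Stein–Weiss type [SW]. The final compactness argument is Eidus's method [E], also used in [P1]. All of these steps are proved below, and no result from these papers is assumed.

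## 3. The whole-space estimate

Let $\mathcal D=d+\delta=\sum_j\gamma_j\partial_j$. Then
$$\mathcal D^2=\Delta,\qquad \sigma^2=1,\qquad \mathcal D(\phi(r)v)=\phi\,\mathcal Dv+\phi'\sigma v .$$

**Lemma 1.** *Let $1/2<a\le1$ and $\omega\in\mathbb C_+$. If $v$ is outgoing on $\mathbb R^N$ and $h=(\mathcal D+i\omega)v\in L^2_a$, then*
$$\|v\|_{-a}+\|(1+\sigma)v\|_{a-1}\le C\|h\|_a,\tag{2}$$
*where $C$ depends only on $N$ and $a$.*

*Proof.* Suppose first that $\kappa=\operatorname{Im}\omega>0$. By the Fourier transform,
$$R_\omega=(\mathcal D-i\omega)(\Delta+\omega^2)^{-1}$$
is bounded on $L^2$, and $R_\omega h$ is the only $L^2$ solution of $(\mathcal D+i\omega)v=h$. Steps 1 and 2 prove (2) for $v=R_\omega h$. By density we may take $h$ in the Schwartz class. Then $w=(\Delta+\omega^2)^{-1}h$ and $v=(\mathcal D-i\omega)w$ are Schwartz forms too. Put $p=2a-1\in(0,1]$.

*Step 1: the radiation term.* Let $m=(N-1)/2\ge1$. Regard
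$$W=r^mw,\qquad Z=W'-i\omega W$$
as functions of $r$ with values in $L^2(S^{N-1})$, taking Cartesian components. Write $|\cdot|_S$ and $(\cdot,\cdot)_S$ for the norm and product of that space. Put
$$L=-\Delta_S+m(m-1),\qquad Q=(LW,W)_S\ge|\nabla_SW|_S^2 .$$
In polar coordinates, the equation for $w$ reads
$$Z'+i\omega Z-r^{-2}LW=r^mh .$$
Pair this equation with $Z$, pair the definition of $Z$ with $W$, and take real parts:
$$\begin{aligned}
-(|Z|_S^2)'+r^{-2}Q'+2\kappa\big(|Z|_S^2+r^{-2}Q\big)&=-2\operatorname{Re}(r^mh,Z)_S,\\
(|W|_S^2)'+2\kappa|W|_S^2&=2\operatorname{Re}(Z,W)_S .
\end{aligned}\tag{3}$$
The functions $|Z|_S^2$, $r^{-2}Q$ and $r^{-2}|W|_S^2$ are bounded near zero, because $m\ge1$, and they decay rapidly at infinity. Hence
$$I_1=\int_0^\infty r^{p-1}|Z|_S^2\,dr,\quad I_2=\int_0^\infty r^{p-3}Q\,dr,\quad I_3=\int_0^\infty r^{p-3}|W|_S^2\,dr$$
are finite. Multiply the identities (3) by $r^p$ and $r^{p-2}$, respectively, and integrate by parts. There are no boundary terms. Dropping the nonnegative terms containing $\kappa$, we get
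$$pI_1+(2-p)I_2\le2\|h\|_aI_1^{1/2},\qquad (2-p)I_3\le2I_1^{1/2}I_3^{1/2}.$$
Thus $I_1+I_2+I_3\le C\|h\|_a^2$. Since $\rho^{a-1}\le r^{a-1}$,
$$\|(\nabla-i\omega\hat x)w\|_{a-1}^2\le\int_0^\infty r^{p-1}\Big(\big|Z-\tfrac mrW\big|_S^2+r^{-2}Q\Big)dr\le C\|h\|_a^2 .$$
Because $(1+\sigma)\sigma=1+\sigma$, we have
$$(1+\sigma)v=(1+\sigma)\sum_j\gamma_j(\partial_j-i\omega\hat x_j)w .$$
Therefore $\|(1+\sigma)v\|_{a-1}\le C\|h\|_a$.

*Step 2: the field itself.* The energy identity for $\mathcal D+i\omega$ is
$$\sum_j\partial_j\langle\gamma_jv,v\rangle=2\operatorname{Re}\langle h,v\rangle+2\kappa|v|^2 .$$
Integrating it against $\rho^{-p}\le1$ gives
$$p\int\rho^{-2a}\langle\sigma v,v\rangle\ge-2\|h\|_a\|v\|_{-a}.$$
Since $\langle\sigma v,v\rangle=\frac12|(1+\sigma)v|^2-|v|^2$, this says that
$$\|v\|_{-a}^2\le\tfrac12\|(1+\sigma)v\|_{-a}^2+\tfrac2p\|h\|_a\|v\|_{-a}.$$
As $-a\le a-1$, Step 1 now gives (2) for $v=R_\omega h$.

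*Step 3: all outgoing solutions.* Let $\omega\in\mathbb C_+$ and $v$ be as in the lemma. Choose $b\in(1/2,a]$ with $(1+\sigma)v\in L^2_{b-1}$. For $0<\alpha\le1$ we have $e^{-\alpha r}v\in L^2$ and
$$\big(\mathcal D+i(\omega+i\alpha)\big)(e^{-\alpha r}v)=e^{-\alpha r}h-\alpha e^{-\alpha r}(1+\sigma)v=:h_\alpha .$$
The functions $\alpha\rho e^{-\alpha r}$ are uniformly bounded and tend pointwise to zero as $\alpha\to0$. So $h_\alpha\to h$ in $L^2_b$ by dominated convergence. The estimate already proved, with exponent $b$, shows that
$$e^{-\alpha r}v-R_{\omega+i\alpha}h=R_{\omega+i\alpha}(h_\alpha-h)\to0\quad\text{in }L^2_{-b}.$$
Hence $R_{\omega+i\alpha}h\to v$ locally in $L^2$. Apply (2) with exponent $a$ to $R_{\omega+i\alpha}h$, and use Fatou's lemma. ∎

## 4. The exterior domain

Fix a smooth function $\eta$ that vanishes near $\mathbb R^N\setminus\Omega$ and equals $1$ near infinity. Products with $\eta$ are extended by zero to $\mathbb R^N$.

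**Lemma 2 (removing the coefficients).** *Let $a\in\mathbb R$, $|\omega|\le1$, $u\in X_{a-\tau}$ and $P_\omega u\in L^2_a$. Then $\eta u=v+y$ on $\mathbb R^N$, where*
$$(\mathcal D+i\omega)v=(1-i\omega)y,\qquad \|y\|_a\le C\big(\|P_\omega u\|_a+\|u\|_{a-\tau}\big).$$
*The constant is independent of $u$ and $\omega$.*

*Proof.* In the sense of distributions,
$$(\mathcal D+i\omega)(\eta u)=P_\omega(\eta u)-i\omega(\Lambda-1)\eta u-\delta\big((\varepsilon-1)\eta E\big)-d\big((\mu-1)\eta H\big).$$
Also $|P_\omega(\eta u)-\eta P_\omega u|\le C|\nabla\eta||u|$. By (H1), the right side therefore has the form $h_0+\sum_{j=1}^N\partial_jh_j$, with
$$\sum_{j=0}^N\|h_j\|_a\le C\big(\|P_\omega u\|_a+\|u\|_{a-\tau}\big).$$

The operator $(\mathcal D+1)^{-1}$ has the Fourier symbol $(1-i\gamma\cdot\theta)/(1+|\theta|^2)$. This symbol and its products with the $\theta_j$ are bounded, together with all their derivatives. Multiplication by them is thus bounded on the Sobolev space of order $a$, which is the Fourier image of $L^2_a$. So $(\mathcal D+1)^{-1}$ and $(\mathcal D+1)^{-1}\partial_j$ are bounded on $L^2_a$, and
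$$y=(\mathcal D+1)^{-1}(\mathcal D+i\omega)(\eta u)$$
satisfies the asserted bound. For $v=\eta u-y$ we obtain
$$(\mathcal D+i\omega)v=(\mathcal D+1)y-(\mathcal D+i\omega)y=(1-i\omega)y.\qquad∎$$

Let $X_{\rm out}$ be the space of outgoing elements of $\bigcap_{t<-1/2}X_t$. Let $1/2<a\le\min(1,\tau/2)$, and let $\omega\in\mathbb C_+$ with $|\omega|\le1$. Every $u\in X_{\rm out}$ with $P_\omega u\in L^2_a$ then satisfies
$$\boxed{\ \|u\|_{X_{-a}}+\|(1+\sigma)u\|_{a-1}\le C_a\big(\|P_\omega u\|_a+\|u\|_{-\tau/2}\big).\ }\tag{4}$$
To see this, note that $a-\tau\le-\tau/2$ and write $u=(1-\eta)u+y+v$. The first term has bounded support, and Lemma 2 bounds the second. The third is outgoing, because $y\in L^2$, so Lemma 1 bounds it. Finally, $P_0u=P_\omega u-i\omega\Lambda u$ controls the rest of the $X_{-a}$ norm.

**Lemma 3 (static uniqueness).** *If $u\in X_t$ for some $t>-N/2$, and $P_0u=0$ and $Bu=0$, then $u=0$.*

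*Proof.* We first show that $u\in X_0$. Suppose $t<0$, and put $a=\min(t+\tau,1)$. Then $t<a-1\le0$. Lemma 2 gives $\eta u=v+y$ with $y\in L^2_a$, $v\in L^2_t$ and $\mathcal Dv=y$.

Let $\Phi$ be the Newtonian fundamental solution of $\Delta$. Then $\Gamma=\sum_j\gamma_j\partial_j\Phi$ is a fundamental solution of $\mathcal D$, and $|\Gamma|\le Cr^{1-N}$. For $1<b<N$,
$$\int|x-z|^{1-N}\rho(z)^{-b}\,dz\le C\rho(x)^{1-b}.\tag{5}$$
Indeed, the integral is bounded for $|x|\le1$; for $|x|\ge1$, replace $\rho(z)$ by $|z|$ and scale. Cauchy–Schwarz and (5) with $b=N/2+a\in(1,N)$ give
$$\rho(x)^{2a-2}|\Gamma*y(x)|^2\le C\rho(x)^{a-1-N/2}\int|x-z|^{1-N}\rho(z)^{N/2+a}|y(z)|^2\,dz .$$
Integrating in $x$ and using (5) with $b=N/2+1-a\in(1,N)$ yields $\|\Gamma*y\|_{a-1}\le C\|y\|_a$.

The form $w=v-\Gamma*y\in L^2_t$ satisfies $\mathcal Dw=0$, so it is harmonic. Its mean values over balls of large radius $R$ give
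$$|w(x)|\le CR^{-N/2-t}\|w\|_t\to0.$$
Thus $v=\Gamma*y$, and $u\in X_{a-1}$ with $a-1=\min(t+\tau-1,0)$. Since $\tau>1$, finitely many repetitions give $u\in X_0$.

Now consider $\{e\in\mathring{\mathbf R}_0:de=0\}$ in degree $q$. The forms $\mathring b_\ell$ and $d\phi$, with $\phi\in\mathring{\mathbf R}_0$, span a dense subspace of it: an element orthogonal to all of them is a Dirichlet form, and vanishes by (H3). The form $E$ lies in this space, and $\varepsilon E$ is orthogonal to the spanning forms. Hence $(\varepsilon E,E)=0$.

Likewise, (H3) shows that the forms $b_k$ and $\delta\psi$, with $\psi\in\mathbf D_0$, span a dense subspace of $\{h\in\mathbf D_0:\delta h=0\}$ in degree $q+1$. The form $H$ lies in this space, and $\mu H$ is orthogonal to the spanning forms. Hence $(\mu H,H)=0$. ∎

The last lemma is the standard fact that compactness does not depend on the coefficients.

**Lemma 4.** *The embedding $X_{t'}\to L^2_t$ is compact for $t<t'$.*

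*Proof.* Suppose $E\in\mathring{\mathbf R}_0$ and $\varepsilon E\in\mathbf D_0$. The Riesz representation theorem gives a $(q-1)$-form $z\in\mathring{\mathbf R}_0$ with
$$(dz,d\phi)+(z,\phi)=(E,d\phi)\qquad\text{for all }\phi\in\mathring{\mathbf R}_0 .$$
Put $e=E-dz$. Then $de=dE$, $\delta e=-z$ and $\delta z=0$. So $e$ and $z$ depend linearly on $E$, and their norms in $\mathring{\mathbf R}_0\cap\mathbf D_0$ are at most $C(\|E\|_0+\|dE\|_0)$. Moreover,
$$(\varepsilon E,E)=(\varepsilon E,e)-(\delta(\varepsilon E),z).\tag{6}$$

Let $u_n=E_n+H_n$ be bounded in $X_{t'}$. Apply this construction to $\chi E_n$, where $\chi\in C_c^\infty(\mathbb R^N)$. By (H2), $e_n$ and $z_n$ converge in $L^2(\Omega\cap\operatorname{supp}\chi)$ along a subsequence. Identity (6), applied to differences, shows that $\chi E_n$ is then Cauchy in $L^2$. The same argument applies to $\chi\mu H_n$, with coefficient $\mu^{-1}$. A diagonal argument and the bound $\|1_{\{r>R\}}u_n\|_t\le R^{t-t'}\|u_n\|_{t'}$ finish the proof. ∎

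## 5. Proof of the theorem

Call $\omega\in\mathbb C_+$ *regular* if the only $u\in X_{\rm out}$ with $P_\omega u=0$ and $Bu=0$ is $u=0$. Zero is regular by Lemma 3, since $X_{\rm out}\subset X_{-1}$ and $-1>-N/2$.

**Proposition 5.** *Let $s>1/2$, and let $\omega_n\to\omega$ in $\mathbb C_+$, where $|\omega_n|\le1$ and $\omega$ is regular. Suppose that $u_n\in X_{\rm out}$ satisfy*
$$P_{\omega_n}u_n\rightharpoonup h\ \text{ weakly in }L^2_s,\qquad Bu_n\to\beta .$$
*Then there is a unique $u\in X_{\rm out}$ with $P_\omega u=h$ and $Bu=\beta$, and $u_n\to u$ in $L^2_t$ for every $t<-1/2$. If $P_{\omega_n}u_n\to h$ strongly in $L^2_s$, then $u_n\to u$ in $X_t$.*

*Proof.* Suppose first that $\|u_n\|_{-\tau/2}$ is bounded. Apply (4) with $a>1/2$ arbitrarily close to $1/2$. It shows that $u_n$ is bounded in every $X_t$ with $t<-1/2$, and that $(1+\sigma)u_n$ is bounded in $L^2_{a-1}$.

By Lemma 4, every subsequence has a further subsequence that converges to some $u$, strongly in all these $L^2_t$ and weakly in all these $X_t$. Fatou's lemma gives $(1+\sigma)u\in L^2_{a-1}$, so $u\in X_{\rm out}$. Passing to the limit gives $P_\omega u=h$ and $Bu=\beta$. Since $\omega$ is regular, these equations determine $u$. Hence the whole sequence converges.

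If $\|u_n\|_{-\tau/2}\to\infty$ along a subsequence, apply the case just proved to $u_n/\|u_n\|_{-\tau/2}$. The limiting data are zero, so these unit vectors tend to zero in $L^2_{-\tau/2}$. This is impossible.

The last assertion follows from $P_0u_n=P_{\omega_n}u_n-i\omega_n\Lambda u_n$. ∎

*Proof of the theorem.* Let $\omega\ne0$, $F\in\mathbf D_s$ and $G\in\mathring{\mathbf R}_s$. A form $u$ is a radiating solution of (1) if and only if $u\in X_{\rm out}$ and
$$P_\omega u=F+G+\frac{\delta F+dG}{i\omega},\qquad Bu=\frac1{i\omega}\big((F,\mathring b_\ell)_\ell,\ (G,b_k)_k\big).\tag{7}$$
Indeed, for a radiating solution and $t<-1/2$,
$$i\omega\varepsilon E=F-\delta H\in\mathbf D_t,\qquad i\omega\mu H=G-dE\in\mathring{\mathbf R}_t .$$
Applying $\delta$ and $d$, and using $(\delta H,\mathring b_\ell)=(dE,b_k)=0$, gives (7). Conversely, (1) consists of the components of degrees $q$ and $q+1$ of the first equation in (7).

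We now apply Proposition 5 four times.

*Uniqueness.* Suppose there were nonregular frequencies $\omega_n\to0$. Choose corresponding homogeneous solutions with $\|u_n\|_{-1}=1$. Proposition 5 gives $u_n\to0$ in $L^2_{-1}$, a contradiction. So there is $\hat\omega\in(0,1)$ such that every $\omega\in\mathbb C_+$ with $|\omega|\le\hat\omega$ is regular.

*Existence.* The operator $i\Lambda^{-1}M$, with domain $\mathring{\mathbf R}_0\times\mathbf D_0$, is self-adjoint for the product $(\Lambda\cdot,\cdot)$. For $\operatorname{Im}\omega>0$, equation (1) therefore has a solution in this domain, and that solution is radiating. For real $\omega$ with $0<|\omega|\le\hat\omega$, apply Proposition 5 to the solutions at the frequencies $\omega+i/n$. The right sides of (7) converge, and the limit is a radiating solution.

*The estimate.* We claim that
$$\|u\|_{X_t}\le C\big(\|P_\omega u\|_s+|Bu|\big)\qquad(u\in X_{\rm out},\ \omega\in\mathbb C_+,\ |\omega|\le\hat\omega).$$
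Otherwise there are $u_n$ and $\omega_n$ with $\|u_n\|_{X_t}=1$, $P_{\omega_n}u_n\to0$ in $L^2_s$, and $Bu_n\to0$. A subsequence of $\omega_n$ converges to a regular frequency. Along it, Proposition 5 gives $u_n\to0$ in $X_t$, a contradiction. Together with (7), the claim completes the proof of (a).

*The limit.* By (7), the hypotheses of (b) say that $u_n=\mathcal L_{\omega_n}(F_n,G_n)$ satisfies
$$P_{\omega_n}u_n\to f+F+G+g\ \text{ in }L^2_s,\qquad Bu_n\to(\zeta,\xi).$$
Proposition 5 with $\omega=0$ gives $u_n\to u$ in every $X_t$ with $t<-1/2$, where
$$P_0u=f+F+G+g,\qquad Bu=(\zeta,\xi).$$
Separating degrees shows that $u\in X_{-1}$ solves the static problem. By Lemma 3 it is the only solution in $\bigcup_{t'>-N/2}X_{t'}$. ∎

## 6. Two complements

The proof is complete. Two companion statements of [P1] also follow quickly under our weaker hypotheses.

**Convergence in operator norm** (compare [P1, Corollary 5.5]). Let $V_s$ be the closed subspace of $L^2_s$ consisting of the data in (a) for which $\delta F$, $dG$, all $(F,\mathring b_\ell)$ and all $(G,b_k)$ vanish. Let $\mathcal L_0$ be the static solution operator on $V_s$ supplied by (b).

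Suppose $\omega_n\to0$ and $J_n\rightharpoonup J$ in $V_s$. By Proposition 5, both $\mathcal L_{\omega_n}J_n$ and $\mathcal L_0J_n$ tend to $\mathcal L_0J$ in $L^2_t$. Applying $P_0$ to their difference gives $-i\omega_n\Lambda\mathcal L_{\omega_n}J_n$, which tends to zero in $L^2_t$. Since the unit ball of $V_s$ is weakly compact, it follows that $\|\mathcal L_\omega-\mathcal L_0\|_{V_s\to X_t}\to0$.

**General data** (compare [P1, Lemma 5.2(ii)]). For $\omega$ as in (a), equation (1) has a unique radiating solution for every $J=F+G\in L^2_s$ with $s>1/2$.

We may assume $s\le1$. Choose $\lambda>0$ with $\lambda\Lambda\ge2$, and solve $(M-\lambda\Lambda)w=J$ in $\mathring{\mathbf R}_0\times\mathbf D_0$. The weight $\phi=\min(\rho,R)^s$ satisfies $|\nabla\phi|\le\phi$. Pairing the equation with $\phi^2w$ and taking real parts gives
$$2\|\phi w\|_0\le\|\phi J\|_0+\|\phi w\|_0 .$$
Letting $R\to\infty$ shows that $w\in L^2_s$, and hence $Mw\in\mathbf D_s\times\mathring{\mathbf R}_s$. With $c=i\lambda/\omega$, the form $cw+(1-c)\mathcal L_\omega(Mw)$ is a radiating solution. It is unique by (a).
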